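\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem{exe}[equation]{Example}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Div}{Div}
\newcommand{\rn}{{\mathbb{R}^n}}
\calclayout
\allowdisplaybreaks

\title[Sharp bounds for weak solutions]
{Sharp bounds for weak solutions of degenerate elliptic PDE with data in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cruz-Uribe and Rodney showed that if a degenerate elliptic operator
satisfies a Sobolev inequality with gain $\sigma>1$, then solutions of the
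Dirichlet problem with data in $L^{\sigma'}(\log L)^q$, $q>\sigma'$, are
bounded. They conjectured that $q>\sigma'-1$ suffices. We prove this and go
further in three ways. First, we characterize the Orlicz bumps of
$L^{\sigma'}$ that give bounded solutions, and for each of them we find the
best constant in terms of the Sobolev constant, up to an error that is
uniform in the bump. Second, we obtain sharp ``entropy bump'' estimates and
show that the Sobolev inequality alone implies Adams' inequality with its
sharp exponent. Third, we give the optimal condition on the data for the
degenerate $p$-Laplacian under an Orlicz--Sobolev inequality.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the size of weak subsolutions of the Dirichlet
problem
\begin{equation}\label{dp}
\left\{\begin{array}{rcll}
-\Div(Q\nabla u)&=&fv&\text{in }\Omega,\\
u&=&0&\text{on }\partial\Omega.
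\end{array}\right.
\end{equation}
Here $\Omega\subset\rn$, $n\geq3$, is a bounded domain, $Q$ is a measurable
field of symmetric, non-negative definite matrices, $v\geq 0$ is a weight
with $0<v(\Omega)<\infty$, and $f\in L^1(v;\Omega)$. The remaining
definitions are in Section~\ref{section:prelim}.

For uniformly elliptic $Q$ and $v=1$, solutions are bounded if
$f\in L^r(\Omega)$, $r>\frac n2$: see Maz$'$ya~\cite{Maz}
and~\cite[Chapter~8]{GT}. Cianchi~\cite{Ci} used rearrangements to refine
this in the scale of Orlicz spaces. In particular, it is enough that
$f\in L^{n/2}(\log L)^q$ with $q>\frac n2-1$. Cruz-Uribe and
Rodney~\cite{CR} replaced uniform ellipticity by the following assumption.

\begin{hyp}\label{hyp}
There are constants $k,\,C_0>0$ and $\sigma>1$ such that $|Q|_{op}\leq kv$
a.e.\ and, for all $\psi\in Lip_0(\Omega)$,
\begin{equation}\label{sob}
\bigg(\int_\Omega|\psi|^{2\sigma}v\,dx\bigg)^{\frac1{2\sigma}}
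\leq C_0\bigg(\int_\Omega|\sqrt Q\nabla\psi|^2\,dx\bigg)^{\frac12}.
\end{equation}
\end{hyp}

Their main theorem~\cite[Theorem~1.7]{CR} bounds non-negative subsolutions
when $f\in L^{\sigma'}(\log L)^q$ and $q>\sigma'$. They conjectured that the
correct range is $q>\sigma'-1$. MacDonald and Rodney~\cite{MR} and
Cruz-Uribe, MacDonald and Rodney~\cite{CMR} extended the theorem to
quasilinear equations and to other Young functions. For~\eqref{dp} they
still need $q>\sigma'$, and the gap is recorded as open in~\cite{CU}
and~\cite[Remark~1.2]{CMR}. The simplest of our results closes it.

\begin{thm}\label{thm:log}
Assume Hypothesis~\ref{hyp}, and let $A(t)=t^{\sigma'}\log(e+t)^q$ with
$q>\sigma'-1$. If $f\in L^A(v;\Omega)$, then every weak subsolution
of~\eqref{dp} satisfies
\[
\|u_+\|_{L^\infty(v;\Omega)}\leq C(\sigma,v(\Omega))\,C_0^2
\Big(1+\frac1{q-\sigma'+1}\Big)^{\frac1\sigma}\|f\|_{L^A(v;\Omega)}.
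\]
\end{thm}

Theorem~\ref{thm:log} comes from an estimate that also identifies the best
constant. We call $A$ a \emph{bump} if $A(t)=t^{\sigma'}\omega(t)$, where
$\omega:[0,\infty)\to[1,\infty)$ is continuous and non-decreasing. Put
\begin{equation}\label{kappa}
\kappa=\kappa(\sigma)
=\bigg(\frac{\sigma'\,\Gamma(\sigma')^2}{\Gamma(2\sigma')}\bigg)^{\frac1{\sigma'}}<1 .
\end{equation}
The following is our main theorem.

\begin{thm}\label{main0}
Assume Hypothesis~\ref{hyp}, and let $A(t)=t^{\sigma'}\omega(t)$ be a bump
such that
\begin{equation}\label{dini}
\int_1^\infty\omega(t)^{1-\sigma}\,\frac{dt}t<\infty.
\end{equation}
Let $Z$ be the unique solution in $[\sigma',\infty)$ of
\begin{equation}\label{Z}
Z=\sigma'+\sigma'\int_{(Zv(\Omega))^{-1/\sigma'}}^\infty
\omega(t)^{1-\sigma}\,\frac{dt}t .
\end{equation}
If $f\in L^A(v;\Omega)$, then every weak subsolution of~\eqref{dp} satisfies
\begin{equation}\label{b0}
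\|u_+\|_{L^\infty(v;\Omega)}\leq
\kappa C_0^2\,Z^{\frac1\sigma}\Big(1+\frac cZ\Big)\|f\|_{L^A(v;\Omega)},
\end{equation}
where $c$ depends only on $\sigma$.
\end{thm}

Example~\ref{example:power} below shows that~\eqref{dini} is necessary. It
also shows that for every bump the Laplacian satisfies the reverse
of~\eqref{b0}, for a suitable $f$, with $c$ replaced by $-(\sigma+\sigma')$.
Thus the $\sigma$-th power of the best constant that is valid for all
operators satisfying Hypothesis~\ref{hyp} equals
$(\kappa C_0^2)^\sigma(Z+O(1))$, uniformly in $A$.

Because of this uniformity we may choose the bump to depend on $f$. That is
how we prove our second theorem.

\begin{thm}\label{main1}
Assume Hypothesis~\ref{hyp}, and let $u$ be a weak subsolution
of~\eqref{dp} with $f\neq0$.
\begin{enumerate}
\item If $A(t)=t^{\sigma'}\log(e+t)^q$, $q>\sigma'-1$, and
$f\in L^A(v;\Omega)$, then with $C=C(\sigma,q,v(\Omega))$,
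\begin{equation}\label{b1}
\|u_+\|_{L^\infty(v;\Omega)}\leq C\,C_0^2\,\|f\|_{L^{\sigma'}(v;\Omega)}
\bigg(\frac{\|f\|_{L^A(v;\Omega)}}{\|f\|_{L^{\sigma'}(v;\Omega)}}
\bigg)^{\frac{\sigma'-1}q}.
\end{equation}
\item If $f\in L^r(v;\Omega)$, $\sigma'<r<\infty$, and
$L=\log\big(e+\|f\|_{L^r(v;\Omega)}/\|f\|_{L^{\sigma'}(v;\Omega)}\big)$,
then with $C=C(\sigma,r,v(\Omega))$,
\begin{equation}\label{b2}
\|u_+\|_{L^\infty(v;\Omega)}\leq\kappa C_0^2\,\|f\|_{L^{\sigma'}(v;\Omega)}
\Big(\frac r{r-\sigma'}(\sigma'L+\log L)+C\Big)^{\frac1\sigma}.
\end{equation}
\end{enumerate}
\end{thm}

For uniformly elliptic operators, Xu~\cite{Xu} proved a bound
like~\eqref{b2} with the first power of $L$. In Euclidean space the power
$L^{1/\sigma}$ goes back to Brezis and Wainger~\cite{BW}, and a double
logarithm appears in a related sharp inequality in~\cite{IMM}.

\begin{rem}\label{rem:error}
Theorem~1.11 of~\cite{CR} asserts that for $q>\sigma'$ the power of the
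ratio in~\eqref{b1} may be replaced by its logarithm.
Example~\ref{example:power} shows that this is false, even for the
Laplacian. In the notation of~\cite[Section~4]{CR}, H\"older's inequality
gives the power $\frac{2\sigma-b}{2\sigma b}$ of $v(S(r))$, whereas the
argument there uses the larger power $\frac{2\sigma-b}{2\sigma\bar b}$.
\end{rem}

The same constant governs the endpoint $f\in L^{\sigma'}(v;\Omega)$.
In~\cite{CR,MR} the integral of $e^{\gamma u}$ is estimated for small
$\gamma$ and bounded $u$. We obtain the sharp power of $u$ and the sharp
coefficient.

\begin{thm}\label{main2}
Assume Hypothesis~\ref{hyp}. If $\|f\|_{L^{\sigma'}(v;\Omega)}\leq1$, then
every weak subsolution of~\eqref{dp} satisfies
\begin{equation}\label{b3}
\int_\Omega\exp\bigg(\Big(\frac{u_+}{\kappa C_0^2}\Big)^{\sigma}\bigg)v\,dx
\leq C(\sigma)\,v(\Omega).
\end{equation}
\end{thm}

For the Laplacian, with $C_0$ the best Sobolev constant,
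$(\kappa C_0^2)^{-\sigma}$ is the exponent in the second order inequality of
Adams~\cite{Ad}. For instance, it equals $32\pi^2$ when $n=4$. The
extensions of Adams' inequality in~\cite{FM,FMQ} start from a sharp bound
on the distribution function of a kernel, or from a sharp isoperimetric
inequality. We assume neither. As far as we know, it has not been observed
before that the $L^2$ Sobolev constant suffices.

One family of operators shows that all of these results are sharp.

\begin{exe}\label{example:power}
Let $1<\sigma\leq\frac n{n-2}$, $\Omega=B(0,1)$, $Q=I$, and
$v(x)=|x|^{\sigma(n-2)-n}$. Then Hypothesis~\ref{hyp} holds with a constant
$C_0$ for which the following are true. In each case $f\geq0$, and $u\geq 0$
is the weak solution of~\eqref{dp}.
\begin{enumerate}
\item For each bump satisfying~\eqref{dini} there is $f$ with
$\|f\|_{L^A(v;\Omega)}\leq1$ and
\[
\|u\|_{L^\infty(v;\Omega)}\geq
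\kappa C_0^2Z^{\frac1\sigma}\Big(1-\frac{\sigma+\sigma'}Z\Big).
\]
\item For each bump that fails~\eqref{dini}, for instance
$t^{\sigma'}\log(e+t)^{\sigma'-1}$, there is $f\in L^A(v;\Omega)$ such that
$u$ is unbounded.
\item There is a sequence of data along which
$\|u\|_{L^\infty(v;\Omega)}/\|f\|_{L^{\sigma'}(v;\Omega)}\to\infty$ and
the reverses of \eqref{b1} and~\eqref{b2} hold, with a positive constant $C$
in the first and a real constant $C$ in the second.
\item Inequality~\eqref{b3} fails, whatever the constant on the right, if
$\kappa$ is replaced by a smaller number.
\end{enumerate}
\end{exe}

When $\sigma=\frac n{n-2}$ we have $v=1$. No larger $\sigma$ can occur in
Hypothesis~\ref{hyp}, as one sees by concentrating $\psi$ at a Lebesgue
point of $v$ where $v>0$.

\medskip

If we do not ask for the best constant, we can treat any Orlicz gain, any
$1<p<\infty$, and data in divergence form. Given a vector field
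$\mathbf g\in L^{p'}(v;\Omega)$, consider
\begin{equation}\label{dpp}
\left\{\begin{array}{rcll}
-\Div\big(|\sqrt Q\nabla u|^{p-2}Q\nabla u\big)
&=&fv-\Div\big(v^{1/p'}\sqrt Q\,\mathbf g\big)&\text{in }\Omega,\\
u&=&0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Writing $^*$ for the decreasing rearrangement with respect to $v\,dx$, set
\[
F(s)=\int_0^sf^*(r)\,dr,\qquad D(s)=\int_0^s|\mathbf g|^*(r)^{p'}\,dr .
\]

\begin{thm}\label{main3}
Let $1<p<\infty$ and let $N$ be a Young function. Suppose that
$|Q|_{op}^{p/2}\leq kv$ a.e.\ and that
\begin{equation}\label{sobN}
\|\psi\|_{L^N(v;\Omega)}\leq C_0\|\sqrt Q\nabla\psi\|_{L^p(\Omega)},
\qquad\psi\in Lip_0(\Omega).
\end{equation}
Let $\nu(s)=N^{-1}(1/s)$. Then every weak subsolution of~\eqref{dpp}
satisfies
\begin{equation}\label{b4}
\|u_+\|_{L^\infty(v;\Omega)}\leq C(p,C_0)\int_0^{v(\Omega)}
\Big[\big(\nu(s)^pF(s)\big)^{\frac1{p-1}}+\nu(s)D(s)^{\frac1p}\Big]\frac{ds}s .
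\end{equation}
\end{thm}

\begin{exe}\label{example:general}
Let $1<p<n$ and $p^*=\frac{np}{n-p}$. Let $N$ be a Young function such that
$t^{-p}N(t)$ is non-decreasing and $t^{-p^*}N(t)$ is non-increasing. Then
$\Omega=B(0,1)$, $Q=I$ and $v(x)=|x|^{-n}/N(|x|^{1-n/p})$ satisfy the
hypotheses of Theorem~\ref{main3}. For any prescribed rearrangements
$f^*,\,|\mathbf g|^*\in L^{p'}(0,v(\Omega))$, there are data $f$, $\mathbf g$
and a weak solution $u\geq0$ such that $\|u\|_{L^\infty(v;\Omega)}$ is at
least $c(n,p)>0$ times the integral in~\eqref{b4}. In particular, $u$ is
unbounded when the integral diverges.
\end{exe}

\begin{rem}\label{rem:CMR}
Theorem~\ref{main3} contains the boundedness theorems of~\cite{CMR} (see
Remark~\ref{rem:subunit} for the form of the divergence term). With
Example~\ref{example:general} it settles two conjectures made there.
\begin{enumerate}
\item If $N(t)=t^{\sigma p}$, $\sigma>1$, the integral is finite exactly
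when $f$ and $|\mathbf g|^{p'}$ belong to the Lorentz spaces
$L^{\sigma',1/(p-1)}$ and $L^{\sigma',1/p}$. Recall that
$L^{\sigma'}(\log L)^q\subset L^{\sigma',r}$ if $q\geq0$ and
$q>\frac{\sigma'}r-1$. So the thresholds for the power of the logarithm,
which in~\cite[Theorem~1.1]{CMR} are $\sigma'(p-1)$ for $f$ and $\sigma'p$
for $|\mathbf g|^{p'}$, drop to $(\sigma'(p-1)-1)_+$ and $\sigma'p-1$.
\item Let $N(t)=t^p\log(e+t)^\gamma$, $|f|^{1/(p-1)}\in\exp L^\alpha$ and
$|\mathbf g|^{1/(p-1)}\in\exp L^\beta$. Since
$\nu(s)^p\approx s^{-1}\log(1/s)^{-\gamma}$ for small $s$, the integral is
finite if
\[
\frac1\alpha<\frac\gamma{p-1}-1,\qquad\frac1\beta<\frac\gamma p-1 .
\]
This is the improvement of~\cite[Theorem~1.3]{CMR} conjectured in that
paper. By Example~\ref{example:general}, neither inequality can be relaxed.
(To apply the example, replace $e$ by a large constant, which gives an
equivalent norm.)
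\item If $N(t)=t^p$, the integral diverges for every $f\neq0$. Thus without
gain even constant data can give unbounded solutions; a counterexample with
bounded data was conjectured in~\cite{CMR}. Explicitly, take $v=|x|^{-p}$,
$f=n-p$ and $u=\log(1/|x|)$.
\end{enumerate}
\end{rem}

The proofs in~\cite{CR,MR,CMR} use De Giorgi iteration. For
Theorems~\ref{main0} and~\ref{main2} we instead relabel the level sets of $u$
to produce a function $G$ that acts as a Green's function. The relabeling is
a variant of a device of Maz$'$ya~\cite{Maz}, which is also the basis of the
isocapacitary estimates in~\cite{CM,ACMM}. It gives
$v(\{G>\tau\})\leq(C_0^2/\tau)^\sigma$, the analog of a bound of
Carron~\cite{Ca} on manifolds. This is enough for boundedness, but it misses
the factor $\kappa$. The new ingredient is Lemma~\ref{average}: on
logarithmic average, $v(\{G>\tau\})$ is at most $(\kappa C_0^2/\tau)^\sigma$.
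We prove it by composing $G$ with all dilates of the extremal in an
inequality of Bliss~\cite{Bl}. Ledoux~\cite{Le} earlier used the Sobolev
extremals, composed with a distance function, to estimate the volume of
balls. The proof of Theorem~\ref{main3} is more elementary. As in~\cite{MR},
it uses levels at which the distribution function of $u$ decays
geometrically.

We proceed in the following order. Section~\ref{section:prelim} contains the
definitions, the construction of $G$, and the averaging lemma.
Theorems~\ref{main0} and~\ref{thm:log} are proved in
Section~\ref{section:main0}. Theorems~\ref{main1}, \ref{main2}
and~\ref{main3} are proved in Sections~\ref{section:main1},
\ref{section:main2} and~\ref{section:main3}. The two examples are verified in
Section~\ref{section:sharp}.

\section{Preliminaries}\label{section:prelim}

We write $v(E)=\int_Ev\,dx$, and we abbreviate the norms of $L^r(v;\Omega)$
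and $L^A(v;\Omega)$ to $\|\cdot\|_r$ and $\|\cdot\|_A$. The notation
$X\lesssim Y$ means $X\leq CY$, where $C$ depends only on the parameters
allowed in the result being proved; $X\approx Y$ means $X\lesssim Y\lesssim X$.
We will often use the identities $(\sigma-1)(\sigma'-1)=1$ and
$\sigma'(\sigma-1)=\sigma$.

\subsection*{Orlicz spaces and rearrangements}
A Young function is a convex, strictly increasing function
$N:[0,\infty)\to[0,\infty)$ with $N(0)=0$. If $A$ is a Young function or a
bump, then $L^A(v;\Omega)$ consists of those $f$ for which
\[
\|f\|_A=\inf\Big\{\lambda>0:\int_\Omega A(|f|/\lambda)\,v\,dx\leq1\Big\}
\]
is finite. When $A(t)=t^r\log(e+t)^q$ this space is denoted $L^r(\log L)^q$.
We never need a bump to be convex. A bump satisfies
$A(t/\lambda)\leq\lambda^{-\sigma'}A(t)$ for $\lambda\geq1$, and so
\begin{equation}\label{modular}
\|f\|_{\sigma'}\leq\|f\|_A\leq\max\Big(1,\int_\Omega A(|f|)\,v\,dx\Big).
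\end{equation}

The decreasing rearrangement of $f$ is
$f^*(s)=\inf\{t\geq0:v(\{|f|>t\})\leq s\}$. On $(0,v(\Omega))$ it has the same
distribution as $|f|$. Moreover, $f^*(s)>t$ if and only if
$v(\{|f|>t\})>s$, and $\int_E|f|v\,dx\leq F(v(E))$ for every measurable $E$.
See~\cite[Chapter~2]{BS}.

The derivative in $Z$ of the right-hand side of~\eqref{Z} lies in $(0,1/Z]$,
and that side exceeds $\sigma'$. Hence~\eqref{Z} has exactly one solution in
$[\sigma',\infty)$. If we set
\[
\Lambda=\int_{v(\Omega)^{-1/\sigma'}}^\infty\omega(t)^{1-\sigma}\,\frac{dt}t,
\]
then, since $\omega\geq1$ and $\log Z\leq Z/2$,
\begin{equation}\label{ZLambda}
\sigma'(1+\Lambda)\leq Z\leq\sigma'(1+\Lambda)+\log Z,
\qquad Z\leq2\sigma'(1+\Lambda).
\end{equation}

Given a bump $A$, let $a(t)=t^{\sigma'-1}\omega(t)$. This is an increasing
homeomorphism of $[0,\infty)$. For $\delta>0$ define
\[
J(\delta)=\sigma\int_\delta^\infty a^{-1}(y)\,y^{-\sigma}\,dy .
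\]

\begin{lem}\label{lemma:J}
$J(\delta)$ is finite if and only if~\eqref{dini} holds. In that case, if
$v(\Omega)=1$ and $\delta=Z^{-1/\sigma}$, then $Z-\sigma'\leq J(\delta)\leq Z$.
\end{lem}

\begin{proof}
Since $a^{-1}(y)=|\{t>0:a(t)<y\}|$, Tonelli's theorem gives
\[
J(\delta)=\sigma'\int_0^\infty\max(\delta,a(t))^{1-\sigma}\,dt .
\]
The first claim follows because $a(t)^{1-\sigma}=\omega(t)^{1-\sigma}/t$. For
the second, let $t_0=Z^{-1/\sigma'}$. If $t\geq t_0$, then
$a(t)\geq t_0^{\sigma'-1}=\delta$, so by~\eqref{Z} the interval
$(t_0,\infty)$ contributes exactly $Z-\sigma'$. The interval $(0,t_0)$
contributes at most $\sigma't_0\delta^{1-\sigma}=\sigma'$.
\end{proof}

\subsection*{Degenerate Sobolev spaces and weak solutions}
We use the framework of~\cite{CR,CMR}. Let $1<p<\infty$ and suppose
$|Q|_{op}^{p/2}\leq kv$. Let $Lip_0(\Omega)$ be the Lipschitz functions with
compact support in $\Omega$. The space $QH^{1,p}_0(v;\Omega)$ consists of the
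pairs $(u,\nabla u)$ for which there are $u_j\in Lip_0(\Omega)$ with
\[
u_j\to u\ \text{ in }L^p(v;\Omega),\qquad
\sqrt Q\nabla u_j\to\sqrt Q\nabla u\ \text{ in }L^p(\Omega).
\]
The second component need not be determined by the first, but we will refer
to the pair as $u$.

\begin{defn}
A pair $u\in QH^{1,p}_0(v;\Omega)$ is a weak subsolution of~\eqref{dpp} if
\[
\int_\Omega|\sqrt Q\nabla u|^{p-2}Q\nabla u\cdot\nabla\psi\,dx
\leq\int_\Omega f\psi\,v\,dx
+\int_\Omega v^{1/p'}\mathbf g\cdot\sqrt Q\nabla\psi\,dx
\]
for all non-negative $\psi\in Lip_0(\Omega)$. It is a weak solution if
equality always holds. Problem~\eqref{dp} is the case $p=2$, $\mathbf g=0$.
\end{defn}

If $u$ is a weak solution, our theorems apply to both $u$ and $-u$, and so
they hold with $|u|$ in place of $u_+$.

\begin{rem}\label{rem:normal}
Assume Hypothesis~\ref{hyp} and let $m=v(\Omega)$. Replace
$v$, $Q$, $f$, $u$, $\omega(t)$ by
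\[
\frac vm,\qquad\kappa C_0^2m^{-1/\sigma}Q,\qquad m^{1/\sigma'}f,\qquad
\frac u{\kappa C_0^2},\qquad\omega(m^{-1/\sigma'}t).
\]
This preserves subsolutions and solutions of~\eqref{dp}, and it leaves
$\|f\|_{\sigma'}$, $\|f\|_A$ and $Z$ unchanged. The new weight and Sobolev
constant satisfy
\begin{equation}\label{normal}
v(\Omega)=1,\qquad\kappa C_0^2=1 .
\end{equation}
It is therefore enough to prove Theorems~\ref{main0} and~\ref{main2}
under~\eqref{normal}.
\end{rem}

\subsection*{Properties of weak gradients}
We only need to compose $u$ with $C^1$ functions.

\begin{lem}\label{test}
Assume the hypotheses of Theorem~\ref{main3}, and let $u$ be a weak
subsolution of~\eqref{dpp}. Let $\eta\geq0$ be continuous on $\mathbb R$ with
compact support in $(0,\infty)$, and let $H(t)=\int_0^t\eta$. Then
\begin{gather}
\|H(u)\|_N^p\leq C_0^p\int_\Omega\eta(u)^p|\sqrt Q\nabla u|^p\,dx,
\label{test1}\\
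\int_\Omega\eta(u)|\sqrt Q\nabla u|^p\,dx\leq\int_\Omega fH(u)\,v\,dx
+\int_\Omega\eta(u)\,v^{1/p'}\mathbf g\cdot\sqrt Q\nabla u\,dx .
\label{test2}
\end{gather}
\end{lem}

\begin{proof}
Choose $u_j\in Lip_0(\Omega)$ as in the definition of $QH^{1,p}_0(v;\Omega)$,
with $u_j\to u$ $v$-a.e. The functions $\psi_j=H(u_j)$ belong to
$Lip_0(\Omega)$, are non-negative and uniformly bounded, and converge to
$H(u)$ $v$-a.e. Further,
\[
\sqrt Q\nabla\psi_j-\eta(u)\sqrt Q\nabla u
=\eta(u_j)\sqrt Q(\nabla u_j-\nabla u)+(\eta(u_j)-\eta(u))\sqrt Q\nabla u .
\]
The first term on the right tends to $0$ in $L^p(\Omega)$ because $\eta$ is
bounded. So does the second, by dominated convergence: we have
$\eta(u_j)\to\eta(u)$ a.e.\ on $\{v>0\}$, and $Q=0$ a.e.\ on $\{v=0\}$. Now
\eqref{test1} follows from~\eqref{sobN} for $\psi_j$ and Fatou's lemma. To
get~\eqref{test2}, use $\psi_j$ as a test function and let $j\to\infty$.
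\end{proof}

\subsection*{A substitute for the Green's function}
The next lemma represents $u_+$ by a kernel that inherits the Sobolev
inequality with no loss in the constant.

\begin{lem}\label{green}
Assume Hypothesis~\ref{hyp}, and let $u$ be a weak subsolution
of~\eqref{dp}. There is a measurable function $G\geq0$, finite $v$-a.e.,
such that
\begin{equation}\label{green1}
u_+(x)=\int_0^{v(\Omega)}f^*(r)\min\big(G^*(r),G(x)\big)\,dr
\qquad v\text{-a.e.},
\end{equation}
and such that for every non-decreasing Lipschitz function $h$ on
$[0,\infty)$ with $h(0)=0$,
\begin{equation}\label{green2}
\|h(G)\|_{2\sigma}^2\leq C_0^2\int_0^\infty h'(\tau)^2\,d\tau .
\end{equation}
\end{lem}

\begin{proof}
For $t\geq0$ let $m(t)=F\big(v(\{u>t\})\big)$. This function is bounded and
non-increasing. Let $\eta$ and $H$ be as in Lemma~\ref{test}. We
apply~\eqref{test1} to $\eta$ and~\eqref{test2} to $\eta^2$. By Tonelli's
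theorem,
\begin{equation}\label{oneD}
\|H(u)\|_{2\sigma}^2
\leq C_0^2\int_0^\infty\eta(t)^2\int_{\{u>t\}}|f|\,v\,dx\,dt
\leq C_0^2\int_0^\infty\eta(t)^2m(t)\,dt .
\end{equation}
This extends to every non-negative measurable $\eta$ that vanishes on
$(-\infty,0]$. Indeed, if $\eta$ is bounded and supported in $[0,t_1]$, we
approximate it in $L^2(0,t_1)$ by non-negative functions in $C_c(0,t_1)$;
their primitives converge uniformly. The general case follows by monotone
convergence.

Let $M=\|u_+\|_\infty\in[0,\infty]$. If $M=0$, take $G=0$. Otherwise
\eqref{oneD} shows that $f\neq0$, and so $m>0$ on $[0,M)$. Define
\[
\Psi(t)=\int_0^t\frac{dr}{m(r)}\quad(0\leq t\leq M),\qquad
T=\Psi(M),\qquad G=\Psi(u_+).
\]
Then $\Psi$ is an increasing homeomorphism of $[0,M]$ onto $[0,T]$, where
either right endpoint may be infinite. It is bi-Lipschitz on compact subsets
of $[0,M)$.

Given $h$, let $\eta=h'(\Psi)/m$ on $(0,M)$ and $\eta=0$ elsewhere. Then
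$H(u)=h(G)$ and $\int_0^\infty\eta^2m\,dt=\int_0^T(h')^2\,d\tau$, so
\eqref{oneD} gives~\eqref{green2}. The choice $h(\tau)=\log(1+\tau)$ shows
that $G$ is finite $v$-a.e.

Let $V(\tau)=v(\{G>\tau\})$. For $\tau<T$ we have
$V(\tau)=v(\{u>\Psi^{-1}(\tau)\})$, and therefore
$(\Psi^{-1})'(\tau)=F(V(\tau))$ for a.e.\ $\tau\in(0,T)$. Hence
\[
u_+=\Psi^{-1}(G)=\int_0^GF(V(\tau))\,d\tau
=\int_0^{v(\Omega)}f^*(r)\,\big|\{\tau\in(0,G):V(\tau)>r\}\big|\,dr .
\]
Since $V(\tau)>r$ exactly when $\tau<G^*(r)$, this is~\eqref{green1}.
\end{proof}

To exploit~\eqref{green2} we use Bliss's function
\[
h_*(\tau)=\tau(1+\tau^{\sigma-1})^{1-\sigma'},\qquad
h_*'(\tau)=(1+\tau^{\sigma-1})^{-\sigma'}.
\]
The substitution $x=\tau^{\sigma-1}$ turns the next two integrals into beta
integrals:
\begin{equation}\label{beta}
\int_0^\infty h_*'(\tau)^2\,d\tau
=\sigma\int_0^\infty h_*(\tau)^{2\sigma}\tau^{-\sigma-1}\,d\tau
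=\frac{\sigma'\Gamma(\sigma')^2}{\Gamma(2\sigma')}=:E .
\end{equation}
By~\eqref{kappa}, $\kappa^\sigma=E^{\sigma-1}$.

\begin{lem}\label{average}
Assume~\eqref{normal}. Let $G\geq0$ satisfy~\eqref{green2}, and let
$V(\tau)=v(\{G>\tau\})$. Then
\begin{equation}\label{weak}
V(\tau)\leq(\kappa\tau)^{-\sigma},\qquad G^*(s)^\sigma\leq\kappa^{-\sigma}s^{-1}.
\end{equation}
Moreover, there is $c_1=c_1(\sigma)>0$ such that for all $T>0$,
\begin{equation}\label{mean}
\int_0^T\tau^{\sigma-1}V(\tau)\,d\tau\leq\log^+T+c_1 .
\end{equation}
\end{lem}

\begin{proof}
With $h=\min(\cdot,\tau)$, inequality~\eqref{green2} gives
$\tau^2V(\tau)^{1/\sigma}\leq\kappa^{-1}\tau$. This proves~\eqref{weak}. In
particular, $P(x)=e^{\sigma x}V(e^x)$ satisfies $0\leq P\leq\kappa^{-\sigma}$.

Now take $h(\tau)=\lambda^{1/2}h_*(\tau/\lambda)$, $\lambda>0$. Then
$\int_0^\infty(h')^2=E$, so by~\eqref{green2},
\[
\lambda^\sigma\int_0^\infty(h_*^{2\sigma})'(r)\,V(\lambda r)\,dr
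=\int_\Omega h(G)^{2\sigma}v\,dx\leq\kappa^{-\sigma}E^\sigma=E .
\]
If we put $\lambda=e^x$ and $r=e^y$, this says that for every
$x\in\mathbb R$,
\begin{equation}\label{conv}
\int_{\mathbb R}w(y)P(x+y)\,dy\leq1,\qquad\text{where }\
w(y)=E^{-1}(h_*^{2\sigma})'(e^y)\,e^{(1-\sigma)y}.
\end{equation}
An integration by parts and~\eqref{beta} show that $\int_{\mathbb R}w=1$.
Since $h_*(r)\leq\min(r,1)$ and $h_*'(r)\leq\min(1,r^{-\sigma})$, we also
have $0\leq w(y)\lesssim e^{-\sigma|y|}$.

For $X>0$ and $y\in\mathbb R$, the bounds on $P$ give
\[
\int_0^XP(x)\,dx\leq\int_0^XP(x+y)\,dx+\kappa^{-\sigma}|y| .
\]
We integrate this against $w(y)\,dy$ and use~\eqref{conv} to get
\[
\int_1^{e^X}\tau^{\sigma-1}V(\tau)\,d\tau=\int_0^XP(x)\,dx
\leq X+\kappa^{-\sigma}\int_{\mathbb R}|y|\,w(y)\,dy .
\]
Since $V\leq1$, the interval $(0,1)$ contributes at most $1/\sigma$, and
\eqref{mean} follows.
\end{proof}

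\begin{rem}
The averaging cannot be avoided here. The constant function $G=1/\kappa$
satisfies~\eqref{green2} by the Cauchy--Schwarz inequality, so~\eqref{green2}
implies no pointwise bound with a better constant than~\eqref{weak}.
\end{rem}

\section{Proof of Theorem~\ref{main0}}\label{section:main0}

By Remark~\ref{rem:normal} and homogeneity we may assume~\eqref{normal} and
$\|f\|_A=1$. (If $f=0$, then $u_+=0$ by~\eqref{green1}.) Then
$\int_0^1A(f^*)\,ds\leq1$. Let $G$ be given by Lemma~\ref{green}, and let
$V$ be its distribution function. By~\eqref{green1},
\[
\|u_+\|_\infty\leq\int_0^1f^*(s)G^*(s)\,ds .
\]

Let $\delta=Z^{-1/\sigma}$. By Young's inequality, and because $\omega$ is
non-decreasing,
\[
\delta f^*G^*\leq\int_0^{f^*}a(t)\,dt+\int_0^{\delta G^*}a^{-1}(y)\,dy
\leq\frac{A(f^*)}{\sigma'}+\delta\int_0^{G^*}a^{-1}(\delta\tau)\,d\tau .
\]
We integrate over $(0,1)$ and divide by $\delta$:
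\begin{equation}\label{young}
\|u_+\|_\infty\leq\frac1{\sigma'\delta}
+\int_0^\infty a^{-1}(\delta\tau)V(\tau)\,d\tau .
\end{equation}

By the definition of $a$ we have $a^{-1}(y)=y^{\sigma-1}b(y)$, where
$b(y)=\omega(a^{-1}(y))^{1-\sigma}$. The function $b$ is continuous and
non-increasing, with values in $(0,1]$. So for $0<\lambda<1$ the set
$\{\tau>0:b(\delta\tau)>\lambda\}$ is an interval $(0,T_\lambda)$, possibly
empty. By Tonelli's theorem and~\eqref{mean},
\begin{align*}
\int_0^\infty b(\delta\tau)\tau^{\sigma-1}V(\tau)\,d\tau
&=\int_0^1\int_0^{T_\lambda}\tau^{\sigma-1}V(\tau)\,d\tau\,d\lambda
\leq c_1+\int_0^1\log^+T_\lambda\,d\lambda\\
&=c_1+\int_1^\infty b(\delta\tau)\,\frac{d\tau}\tau
=c_1+\frac{J(\delta)}\sigma .
\end{align*}
We insert this in~\eqref{young}. Since $\delta^{\sigma-1}=Z^{1/\sigma-1}$,
and $J(\delta)\leq Z$ by Lemma~\ref{lemma:J},
\[
\|u_+\|_\infty\leq\frac{Z^{1/\sigma}}{\sigma'}
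+Z^{\frac1\sigma-1}\Big(c_1+\frac Z\sigma\Big)
=Z^{\frac1\sigma}\Big(1+\frac{c_1}Z\Big).
\]
This is~\eqref{b0}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Take $\omega(t)=\log(e+t)^q$. Since $q(\sigma-1)>1$,
\[
\Lambda\leq C(\sigma,v(\Omega))+\int_e^\infty(\log t)^{-q(\sigma-1)}\frac{dt}t
=C(\sigma,v(\Omega))+\frac{\sigma'-1}{q-\sigma'+1}.
\]
The result follows from~\eqref{b0} and~\eqref{ZLambda}.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{section:main1}

By homogeneity we may assume that $\|f\|_{\sigma'}=1$.

To prove~\eqref{b1}, let $R=\|f\|_A\geq1$ and consider the bump
\[
B(t)=t^{\sigma'}+A(t/R)=t^{\sigma'}\big(1+R^{-\sigma'}\log(e+t/R)^q\big).
\]
By~\eqref{modular}, $\|f\|_B\leq2$. Let $\Lambda$ and $Z$ be associated with
$B$. We split the integral defining $\Lambda$ at $t=R\exp(R^{\sigma'/q})$ and
substitute $y=\log(t/R)$ in the unbounded part. This gives
\[
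\Lambda\leq C+\log R+R^{\sigma'/q}
+R^\sigma\int_{R^{\sigma'/q}}^\infty y^{-q(\sigma-1)}\,dy\lesssim R^{\sigma'/q}.
\]
By~\eqref{ZLambda}, $Z^{1/\sigma}\lesssim R^{(\sigma'-1)/q}$, and
Theorem~\ref{main0} applied to $B$ yields~\eqref{b1}.

To prove~\eqref{b2}, define $T\geq1$ by $T^{r-\sigma'}=Le^{rL}$, and now let
\[
B(t)=t^{\sigma'}\big(1+(t/T)^{r-\sigma'}\big).
\]
Since $\|f\|_r\leq e^L$, inequality~\eqref{modular} gives $\|f\|_B\leq1+1/L$.
Splitting the integral at $T$, we find that
\[
\Lambda\leq\log T+C=\frac{rL+\log L}{r-\sigma'}+C .
\]
The last inequality in~\eqref{ZLambda} shows that $Z\lesssim L$. The middle
one then gives
\[
Z\leq\sigma'\Lambda+\log L+C\leq\frac r{r-\sigma'}(\sigma'L+\log L)+C .
\]
Finally, by Theorem~\ref{main0} and the bounds $1\leq Z\lesssim L$,
\[
\Big(\frac{\|u_+\|_\infty}{\kappa C_0^2}\Big)^\sigma
\leq Z\Big(1+\frac cZ\Big)^\sigma\Big(1+\frac1L\Big)^\sigma\leq Z+C .
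\]
The last two estimates together give~\eqref{b2}.\qed

\section{Proof of Theorem~\ref{main2}}\label{section:main2}

We follow the scheme of the Adams--Garsia lemma in~\cite{Ad}, with the
averaged bound~\eqref{mean} in place of a sharp pointwise bound on the
kernel. All constants in this section depend only on $\sigma$.

Assume~\eqref{normal}, and let $G$ be given by Lemma~\ref{green}. For
$t\geq0$ define
\[
K_t(r)=\min\big(G^*(r),G^*(e^{-t})\big),\qquad
W(t)=\bigg(\int_0^1f^*(r)K_t(r)\,dr\bigg)^\sigma .
\]
Since $G$ and $G^*$ have the same distribution, \eqref{green1} gives
\begin{equation}\label{expW}
\int_\Omega\exp(u_+^\sigma)\,v\,dx=\int_0^\infty e^{W(t)-t}\,dt .
\end{equation}
By~\eqref{mean} and~\eqref{weak}, there is $c_2>0$ such that
\begin{equation}\label{kernel}
\int_0^1K_t^\sigma\,dr=\sigma\int_0^{G^*(e^{-t})}\tau^{\sigma-1}V(\tau)\,d\tau
\leq\log^+\!\big(G^*(e^{-t})^\sigma\big)+\sigma c_1\leq t+c_2 .
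\end{equation}
Hence $W(t)\leq t+c_2$ by H\"older's inequality. For $\lambda\geq0$ let
\[
S_\lambda=\{t\geq0:W(t)\geq t+c_2-\lambda\}.
\]
The right-hand side of~\eqref{expW} equals
$e^{c_2}\int_0^\infty|S_\lambda|e^{-\lambda}\,d\lambda$. So it suffices to
prove that $|S_\lambda|\lesssim1+\lambda$.

Fix $t\in S_\lambda$, and put
\[
s=e^{-t},\qquad T=t+c_2,\qquad\ell=\int_0^sf^*(r)^{\sigma'}\,dr\in[0,1].
\]
Let $d\geq0$. On $(s,1)$ we have $K_{t+d}=K_t$. Therefore,
by~\eqref{kernel} and~\eqref{weak},
\[
\int_s^1K_{t+d}^\sigma\,dr\leq T,\qquad
\int_0^sK_{t+d}^\sigma\,dr\leq\kappa^{-\sigma}\int_0^s\min(r^{-1},e^{t+d})\,dr
=\kappa^{-\sigma}(1+d).
\]
We apply H\"older's inequality with the weight that equals $\beta>0$ on
$(0,s)$ and $1$ on $(s,1)$. This gives
\begin{equation}\label{garsia}
W(t+d)\leq\big(T+\beta^{1-\sigma}\kappa^{-\sigma}(1+d)\big)
\big(1+(\beta-1)\ell\big)^{\sigma-1}.
\end{equation}

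First take $d=0$ and $\beta=\frac12$. With $\gamma=\frac12\min(1,\sigma-1)$
we have $(1-\ell/2)^{\sigma-1}\leq1-\gamma\ell$. Since $t\in S_\lambda$, it
follows that $T-\lambda\leq T(1-\gamma\ell)+C$. Thus
\begin{equation}\label{tail}
T\ell\leq c_3(1+\lambda).
\end{equation}

Next fix $\beta>1$ such that $\beta^{1-\sigma}\kappa^{-\sigma}\leq\frac14$.
There is a constant $c_4$ such that
$(1+(\beta-1)\ell)^{\sigma-1}\leq1+c_4\ell$ for all $\ell\in[0,1]$. Suppose
that $t\geq c_3c_4(1+\lambda)$, so that $c_4\ell\leq1$ by~\eqref{tail}. If
$t+d$ also belongs to $S_\lambda$, then~\eqref{garsia} gives
\[
T+d-\lambda\leq T+c_4T\ell+\tfrac12(1+d).
\]
By~\eqref{tail}, $d\lesssim1+\lambda$. Hence the part of $S_\lambda$ to the
right of $c_3c_4(1+\lambda)$ has diameter at most $C(1+\lambda)$. Therefore
$|S_\lambda|\lesssim1+\lambda$, as required.\qed

\section{Proof of Theorem~\ref{main3}}\label{section:main3}

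Let $U=(u_+)^*$. Then $U(s)$ is finite for $s>0$, $U(v(\Omega))=0$, and
$U(s)\to\|u_+\|_\infty$ as $s\to0$. Denote the expression in brackets
in~\eqref{b4} by $I(s)$. We claim that
\begin{equation}\label{osc}
U(s/2)-U(s)\leq C(p,C_0)\,I(s),\qquad0<s\leq v(\Omega).
\end{equation}

Let $t_1=U(s)$, $t_2=U(s/2)$ and $d=t_2-t_1$. We may assume that $d>0$. By the
definition of $U$,
\[
v(\{u>t_1\})\leq s,\qquad v(\{u\geq t_2\})\geq s/2 .
\]
Choose $\eta\in C_c(t_1,t_2)$ with $0\leq\eta\leq1$ and $\int\eta\geq d/2$.
Let $H$ be as in Lemma~\ref{test}, and set
\[
X=\int_\Omega\eta(u)|\sqrt Q\nabla u|^p\,dx<\infty .
\]
Both $\eta(u)$ and $H(u)$ vanish outside $\{u>t_1\}$. Also $H\leq d$ and
$\eta^p\leq\eta$. So~\eqref{test2} and H\"older's inequality give
$X\leq dF(s)+D(s)^{1/p'}X^{1/p}$. By Young's inequality,
\[
X\leq p'\,dF(s)+D(s).
\]
On the other hand, $H(u)\geq d/2$ on $\{u\geq t_2\}$. The characteristic
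function of a set $S$ has $L^N$ norm $1/N^{-1}(1/v(S))$, and
$N^{-1}(2/s)\leq2\nu(s)$ by concavity. Hence, by~\eqref{test1},
\[
\Big(\frac d{4\nu(s)}\Big)^p\leq\|H(u)\|_N^p\leq C_0^pX
\leq C_0^p\big(p'\,dF(s)+D(s)\big).
\]
If the first term on the right is the larger, then
$d\lesssim(\nu(s)^pF(s))^{1/(p-1)}$. Otherwise $d\lesssim\nu(s)D(s)^{1/p}$.
This proves~\eqref{osc}.

For $s/2\leq r\leq s$ we have $\nu(s)\leq\nu(r)$, $F(s)\leq2F(r)$ and
$D(s)\leq2D(r)$. Therefore $I(s)\lesssim\int_{s/2}^sI(r)\,\frac{dr}r$. Summing
\eqref{osc} over $s=2^{-j}v(\Omega)$, $j\geq0$, we obtain~\eqref{b4}.\qed

\begin{rem}\label{rem:subunit}
In~\cite{CMR} our $f$ is written $f|f|^{p-2}$, and the divergence term is
$\Div(v|g|^{p-2}g\,\mathbf t)$, where
$\|\mathbf t\cdot\nabla\psi\|_{L^p(v;\Omega)}
\leq C\|\sqrt Q\nabla\psi\|_{L^p(\Omega)}$
for all $\psi\in Lip_0(\Omega)$. Such a term has the form in~\eqref{dpp}. To
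see this, take $\psi(x)=\epsilon\chi(x)\zeta(x\cdot\xi/\epsilon)$, where
$\chi\in Lip_0(\Omega)$ and $\zeta$ is a bounded sawtooth function with
$|\zeta'|=1$, and let $\epsilon\to0$. Since $\chi$ is arbitrary, for a.e.\ $x$
we get $v^{1/p}|\mathbf t\cdot\xi|\leq C|\sqrt Q\xi|$, first for rational
$\xi$ and then for all $\xi$. Hence $v^{1/p}\mathbf t=\sqrt Q\,\mathbf e$
with $|\mathbf e|\leq C$, and we take $\mathbf g=|g|^{p-2}g\,\mathbf e$.
\end{rem}

\section{The theorems are sharp}\label{section:sharp}

In both examples $\Omega=B(0,1)$, $Q=I$, and $v$ is radial, positive and
integrable. We write $\rho=|x|$, $s(\rho)=v(B(0,\rho))$, and $\alpha_n$ for
the area of the unit sphere. Once the Sobolev inequality has been checked,
$QH^{1,p}_0(v;\Omega)$ is the classical space $W^{1,p}_0(\Omega)$.

Given a non-negative $\phi\in L^1(0,v(\Omega))$, the function
$f(x)=\phi(s(|x|))$ has the same distribution with respect to $v\,dx$ as
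$\phi$ has with respect to Lebesgue measure. If $F_\phi(s)=\int_0^s\phi$, then
in the sense of distributions
\begin{equation}\label{radial}
\Div\Big(F_\phi(s(|x|))\frac x{\alpha_n|x|^n}\Big)=fv .
\end{equation}

\begin{proof}[Proof of Example~\ref{example:power}]
The weight $v$ is integrable, radially non-increasing, and at least $1$. Let
$\Phi(\rho)=\rho^{2-n}/((n-2)\alpha_n)$. Since $s(\rho)$ is a multiple of
$\rho^{\sigma(n-2)}$, we have $\Phi=Ks^{-1/\sigma}$ for a constant $K>0$.

We first show that~\eqref{sob} holds with $\kappa C_0^2=K$. (This is the
sharp Hardy--Sobolev inequality; compare~\cite{Li}.) By the Hardy--Littlewood
and P\'olya--Szeg\H o inequalities we may assume that $\psi$ is non-negative
and radially non-increasing. Write $\psi=h(\Phi)$, where $h=0$ on
$[0,\Phi(1)]$. Then
\[
\int_\Omega|\nabla\psi|^2\,dx=\int_0^\infty(h')^2\,d\tau,\qquad
\int_\Omega\psi^{2\sigma}v\,dx
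=K^\sigma\sigma\int_0^\infty h^{2\sigma}\tau^{-\sigma-1}\,d\tau .
\]
Bliss's theorem~\cite{Bl} states that among primitives $h$ of non-negative
functions in $L^2(0,\infty)$ with $h(0)=0$, the quotient
$\int h^{2\sigma}\tau^{-\sigma-1}\,d\tau\big/\big(\int(h')^2\,d\tau\big)^\sigma$
is largest for $h=h_*$. By~\eqref{beta}, it follows that
\[
\int_\Omega\psi^{2\sigma}v\,dx
\leq K^\sigma E^{1-\sigma}\bigg(\int_\Omega|\nabla\psi|^2\,dx\bigg)^\sigma
=\bigg(\frac K\kappa\int_\Omega|\nabla\psi|^2\,dx\bigg)^\sigma ,
\]
which is the claim.

Now let $0\leq\phi\in L^{\sigma'}(0,v(\Omega))$ and $f=\phi(s(|x|))$. Define
\[
u(x)=\int_{|x|}^1\frac{F_\phi(s(\rho))}{\alpha_n\rho^{n-1}}\,d\rho
=K\int_0^{v(\Omega)}\phi(r)
\Big(\max\big(r,s(|x|)\big)^{-\frac1\sigma}-v(\Omega)^{-\frac1\sigma}\Big)dr .
\]
By H\"older's inequality, $F_\phi(s(\rho))=O(\rho^{n-2})$. Hence
$|\nabla u|=O(|x|^{-1})$ and $u\in W^{1,2}_0(\Omega)$. By~\eqref{radial}, $u$
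is the weak solution of~\eqref{dp}. From now on we use the normalization of
Remark~\ref{rem:normal}. As a function of $s\in(0,1)$, the solution becomes
\begin{equation}\label{model}
u=\int_0^1\phi(r)\big(\max(r,s)^{-\frac1\sigma}-1\big)dr,\qquad\text{so}\quad
\|u\|_\infty=\int_0^1\phi(r)\big(r^{-\frac1\sigma}-1\big)dr .
\end{equation}

For (1) and (2), let $\phi_\delta(r)=a^{-1}(\delta r^{-1/\sigma})$. Then
$A(\phi_\delta(r))=\delta\phi_\delta(r)r^{-1/\sigma}$ and
$\phi_\delta(r)\leq\delta^{\sigma-1}r^{-1/\sigma'}$. With the substitution
$y=\delta r^{-1/\sigma}$ we get
\[
\int_0^1\phi_\delta\,r^{-\frac1\sigma}\,dr=\delta^{\sigma-1}J(\delta),\qquad
\int_0^1A(\phi_\delta)\,dr=\delta^\sigma J(\delta),\qquad
\int_0^1\phi_\delta\,dr\leq\sigma\delta^{\sigma-1}.
\]
If~\eqref{dini} holds, take $\phi=\phi_\delta$ with $\delta=Z^{-1/\sigma}$.
By Lemma~\ref{lemma:J}, $\|f\|_A\leq1$ and
$\|u\|_\infty\geq Z^{1/\sigma-1}(Z-\sigma'-\sigma)$. This proves~(1).

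If~\eqref{dini} fails, then $J(1)=\infty$, so
$Y(r)=1+\int_r^1A(\phi_1)$ tends to infinity as $r\to0$. Take
$\phi=\phi_1/Y$. Then
\[
\int_0^1A(\phi)\,dr\leq\int_0^1\frac{-Y'}{Y^{\sigma'}}\,dr<\infty,\qquad
\int_0^1\phi\,r^{-\frac1\sigma}\,dr=\int_0^1\frac{-Y'}Y\,dr=\infty .
\]
So $f\in L^A(v;\Omega)$, and $u$ is unbounded by~\eqref{model}. This
proves~(2).

For (3) and (4), let $f_j$ and $u_j$ correspond to the function $\phi$ that
equals $r^{-1/\sigma'}$ on $(e^{-j},1)$ and $0$ elsewhere, with $j$ large.
Then $\|f_j\|_{\sigma'}=j^{1/\sigma'}$. By~\eqref{model}, $u_j\geq j-\sigma$
on a set of $v$-measure $e^{-j}$. On this set,
\begin{equation}\label{lower}
\Big(\frac{u_j}{\|f_j\|_{\sigma'}}\Big)^\sigma
\geq j\Big(1-\frac\sigma j\Big)^\sigma\geq j-\sigma^2 .
\end{equation}
Hence for any $\gamma>1$,
\[
\int_\Omega\exp\big(\gamma(u_j/\|f_j\|_{\sigma'})^\sigma\big)\,v\,dx
\geq e^{\gamma(j-\sigma^2)-j}\to\infty,
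\]
which proves~(4).

Let $A$ be as in~\eqref{b1}; after the normalization,
$\omega(t)\approx\log(e+t)^q$. Since $f_j\leq e^{j/\sigma'}$, for
$\lambda\geq1$ we have
$\int_\Omega A(f_j/\lambda)\,v\,dx\lesssim\lambda^{-\sigma'}j^{1+q}$.
Therefore
\[
R_j=\frac{\|f_j\|_A}{\|f_j\|_{\sigma'}}\lesssim j^{q/\sigma'},\qquad
\frac{\|u_j\|_\infty}{\|f_j\|_{\sigma'}}\gtrsim j^{1/\sigma}
\gtrsim R_j^{(\sigma'-1)/q}.
\]
This is the reverse of~\eqref{b1}. Since $\log(1+R_j)\lesssim\log j$, it also
gives the counterexample promised in Remark~\ref{rem:error}.

Finally, let $r>\sigma'$ be the exponent in~\eqref{b2}. Then
$\|f_j\|_r\approx e^{j(1/\sigma'-1/r)}$, and the normalization changes this
norm only by a constant factor. Thus
\[
\sigma'L=\frac{r-\sigma'}r\,j-\log j+O(1),\qquad\log L=\log j+O(1).
\]
So $\frac r{r-\sigma'}(\sigma'L+\log L)=j+O(1)$, and~\eqref{lower} gives the
reverse of~\eqref{b2}. This completes the proof of~(3).
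\end{proof}

\begin{proof}[Proof of Example~\ref{example:general}]
Let $t=\rho^{1-n/p}$. Then $v=t^{p^*}/N(t)$ and $\rho^pv=t^p/N(t)$. So $v$ is
non-increasing in $\rho$, and $\rho^pv$ is non-decreasing. In particular,
$1\leq N(1)v\leq\rho^{-p}$, so $v\in L^1(\Omega)$ and we may take $k=N(1)$.
The same monotonicity gives $s(\rho)\approx\rho^nv(\rho)=1/N(t)$. Since
$N^{-1}$ is concave, it follows that
\begin{equation}\label{change}
\nu(s(\rho))\approx\rho^{1-n/p},\qquad\frac{ds}s\approx\frac{d\rho}\rho,
\end{equation}
with constants that depend only on $n$ and $p$.

For all $y\geq0$ we have $N(y)\leq N(t)\big((y/t)^p+(y/t)^{p^*}\big)$. Hence
\[
\int_\Omega N(|\psi|)\,v\,dx
\leq\int_\Omega\frac{|\psi|^p}{|x|^p}\,dx+\int_\Omega|\psi|^{p^*}\,dx .
\]
The classical Hardy and Sobolev inequalities now give~\eqref{sobN} with
$C_0=C_0(n,p)$.

Let $f^*$ and $g^*$ be the prescribed rearrangements. Put
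\[
f(x)=f^*(s(|x|)),\qquad\mathbf g(x)=-g^*(s(|x|))\frac x{|x|},\qquad
z(\rho)=\big(g^*(s(\rho))^{p'}v(\rho)\big)^{1/p},
\]
and define
\[
u(x)=\int_{|x|}^1\Big(\frac{F(s(\rho))}{\alpha_n\rho^{n-1}}
+z(\rho)^{p-1}\Big)^{\frac1{p-1}}d\rho .
\]
Since $s(\rho)=O(\rho^{n-p})$, by~\eqref{change} the integral of
$|\nabla u|^p$ is at most a constant times
\[
\int_0^{v(\Omega)}\Big(\frac{F(s)}s\Big)^{p'}ds+D(v(\Omega)).
\]
This is finite by the one-dimensional Hardy inequality. Thus
$u\in W^{1,p}_0(\Omega)$, and by~\eqref{radial} it is a weak solution
of~\eqref{dpp}. Moreover,
\[
\|u\|_\infty\approx
\int_0^1\big(\rho^{p-n}F(s(\rho))\big)^{\frac1{p-1}}\frac{d\rho}\rho
+\int_0^1z(\rho)\,d\rho .
\]
By~\eqref{change}, the first integral is comparable to the first term
in~\eqref{b4}. For the second, note that $z$ is non-increasing. Splitting
$B(0,\rho)$ into dyadic annuli, we get
\[
D(s(\rho))^{\frac1p}=\bigg(\int_{B(0,\rho)}z(|x|)^p\,dx\bigg)^{\frac1p}
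\lesssim\int_0^\rho z(r)\,r^{n/p}\,\frac{dr}r .
\]
Therefore, by~\eqref{change}, Tonelli's theorem and the assumption $p<n$,
\[
\int_0^{v(\Omega)}\nu(s)D(s)^{\frac1p}\frac{ds}s
\lesssim\int_0^1z(r)\,r^{n/p}\int_r^1\rho^{1-n/p}\,\frac{d\rho}\rho\,\frac{dr}r
\lesssim\int_0^1z(r)\,dr .
\]
Hence $\|u\|_\infty$ dominates both terms in~\eqref{b4}.
\end{proof}

\end{document}
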